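\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Isoparametric foliation and the first eigenvalue]{\textbf{Isoparametric foliation and the first eigenvalue: a short proof of the theorems of Tang, Xie and Yan}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tang, Xie and Yan estimated the eigenvalues of certain minimal isoparametric hypersurfaces and focal submanifolds with $g=4$ or $6$ in unit spheres. We derive their three theorems from one elementary inequality, using neither a classification theorem nor an explicit model. The proof also shows that both focal submanifolds with $g=6$ have their dimension as first eigenvalue, which settles the cases with $g=6$ left open in their paper.
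\end{abstract}

\maketitle

\section{\textbf{Introduction}}

For a closed connected Riemannian manifold $M$, write
$$0=\lambda_0(M)<\lambda_1(M)\leqslant\lambda_2(M)\leqslant\cdots$$
for the eigenvalues of $\Delta=-\mathrm{div}\,\nabla$, repeated according to multiplicity. If $M$ is minimal in a unit sphere, its position vector satisfies $\Delta x=(\dim M)\,x$ (\cite{Tak}), so $\lambda_1(M)\leqslant\dim M$. Equality is expected in codimension one.
\vspace{2mm}

\noindent\textbf{Yau conjecture (\cite{Yau}):} \emph{A closed embedded minimal hypersurface $M^n\subset S^{n+1}(1)$ has $\lambda_1(M^n)=n$.}
\vspace{2mm}

A hypersurface of the sphere is \emph{isoparametric} if its principal curvatures are constant. They then take $g$ distinct values, whose multiplicities alternate between two numbers $m_1$ and $m_2$. After the work of Muto--Ohnita--Urakawa \cite{MOU}, Kotani \cite{Kot} and Muto \cite{Mut}, the conjecture was proved for these hypersurfaces by Tang and Yan \cite{TY}. A recent preprint of Chen \cite{Che} extends this to constant scalar curvature.

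The sequel \cite{TXY} by Tang, Xie and Yan contains three theorems, and our aim is to give one short proof of all of them. We keep their numbering. The first concerns a hypersurface.

\begin{thm}\label{hyp}
A closed minimal isoparametric hypersurface $M^{12}\subset S^{13}(1)$ with $(g,m_1,m_2)=(6,2,2)$ satisfies
$$\lambda_k(M^{12})>\frac37\,\lambda_k(S^{13}(1)),\qquad k\geqslant1.$$
Its first eigenvalue is $12$, with multiplicity $14$.
\end{thm}

Each isoparametric hypersurface has two focal submanifolds $M_1$ and $M_2$, which are minimal and have codimensions $m_1+1$ and $m_2+1$. For $g=4$, it is shown in \cite{TY} that $\lambda_1(M_1)=\dim M_1$ when $2m_2\geqslant m_1+3$. The second theorem of \cite{TXY} adds two examples of OT-FKM type (\cite{FKM}): the one with $(m_1,m_2)=(1,1)$, and the homogeneous one with $(m_1,m_2)=(4,3)$. Further estimates for this type are due to Qian and Tang \cite{QT}. Both examples are covered by the following statement.

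\begin{thm}\label{four}
Let $M_1\subset S^{n+1}(1)$ be the focal submanifold of codimension $m_1+1$ of an isoparametric foliation with $g=4$. If $2m_2>m_1$, then
$$\lambda_1(M_1)=\dim M_1=m_1+2m_2,$$
with multiplicity $n+2$. In particular, the first eigenvalue is $3$ with multiplicity $6$ for $(m_1,m_2)=(1,1)$, and $10$ with multiplicity $16$ for $(m_1,m_2)=(4,3)$.
\end{thm}

\begin{rem}
The inhomogeneous example with multiplicities $(4,3)$ is included. The hypothesis says that $\dim M_1>\frac23n$, and the same result holds for $M_2$. In the other direction, Solomon's eigenfunctions \cite{Sol} show that $\lambda_1(M_2)<\dim M_2$ for OT-FKM type whenever $\dim M_2<\frac23n$.
\end{rem}

The principal result of \cite{TXY} concerns the focal submanifolds with $g=6$. It states that $3\leqslant\lambda_1(M_i)\leqslant5$ when $m_1=m_2=1$. When $m_1=m_2=2$, it states that $\lambda_k(S^{13}(1))\leqslant C_i\,\lambda_k(M_i)$ for all $k\geqslant1$, where
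$$C_1=3+\frac{99\sqrt3}{40\pi}=4.36\ldots,\qquad C_2=6-\frac{117\sqrt3}{20\pi}=2.77\ldots,$$
and that $\lambda_1(M_2)=10$ with multiplicity $14$. Here $M_1$ and $M_2$ are labelled as in \cite{Miy}. Since $\frac83<C_2<C_1$, all these assertions follow from the next theorem.

\begin{thm}\label{six}
Let $N$ be either focal submanifold of an isoparametric foliation of $S^{6m+1}(1)$ with $g=6$ and $m_1=m_2=m$. Then
\begin{itemize}
\item[(i)] $\lambda_1(N)=\dim N=5m$, with multiplicity $6m+2$;
\item[(ii)] if $m=2$, then $\lambda_k(S^{13}(1))<\frac83\,\lambda_k(N)$ for every $k\geqslant1$.
\end{itemize}
\end{thm}

\begin{rem}
For $m=2$, the determination of $\lambda_1(M_1)$ was posed as an open problem in \cite[Remark 1.2]{TXY}. Its solution, and the exact value for $m=1$, appear to be new.
\end{rem}

The proofs in \cite{TXY} treat five cases separately. They use the theorem of Chavel--Feldman and Ozawa on removing thin tubes, the homogeneity theorem of Dorfmeister--Neher \cite{DN}, spectra of Riemannian submersions, and a special property of one Clifford system. The longest step takes the shape operators found by Miyaoka \cite{Miy} in her classification and diagonalizes them in every normal direction. None of these ingredients is needed here.

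We retain two earlier ideas: extending functions to the sphere along normal geodesics (\cite{Mut}), and averaging their energy over pairs of opposite normals (\cite{TY}). The main change is to multiply the extension by a fixed power of a cosine, instead of a cut-off tending to $1$. This damps the function where its gradient is large, and reduces the calculation to one integration by parts. Theorems \ref{hyp} and \ref{four} follow by substitution. Theorem \ref{six} needs in addition a bound on the quadratic part of the extension. A related step occurs in \cite{Che}, where the low spherical harmonics of a single-layer potential on a hypersurface are estimated by a moment identity.

\section{\textbf{Preliminary}}

Put $S=S^{n+1}(1)$. Its eigenvalues are $d(d+n)$, $d\geqslant0$, and belong to the homogeneous harmonic polynomials of degree $d$. In particular, $\lambda_{n+3}(S)=2(n+2)$. All integrals and $L^2$ norms on closed manifolds refer to measures of total mass one, and $R(f)=\|\nabla f\|^2/\|f\|^2$.

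We use the following basic structure theory of M\"unzner (\cite{Mun}; see also \cite[Chapter 3]{CR}). A closed connected isoparametric hypersurface of $S$ has dimension $n=\frac g2(m_1+m_2)$ and is a level set of a function $F:S\to[-1,1]$. The focal submanifolds $M_1=F^{-1}(1)$ and $M_2=F^{-1}(-1)$ are closed, connected and minimal. For a unit normal $\xi$ of $M_1$ at $x$, one has
$$F(\cos t\,x+\sin t\,\xi)=\cos gt.$$
If $t\notin\frac\pi g\mathbb Z$, the map $(x,\xi)\mapsto\cos t\,x+\sin t\,\xi$ is a diffeomorphism from the unit normal bundle onto $F^{-1}(\cos gt)$. This hypersurface has principal curvatures $\cot(t+j\pi/g)$, $0\leqslant j<g$, and the shape operator $A_\xi$ of $M_1$ has eigenvalues $\cot(j\pi/g)$, $0<j<g$. In both lists the multiplicity is $m_1$ for even $j$ and $m_2$ for odd $j$. Replacing $F$ by $-F$ exchanges the indices $1$ and $2$. If $m_1=m_2$, the minimal hypersurface of the family is $F^{-1}(0)$.

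From now on, $N$ is one of the following submanifolds, with the indicated parameters, and $r=\frac{\pi}{2p}$.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
$N$ & $p$ & $a$ & $b$\\
\hline
$M_1$, with $g=4$ or $6$ & $g/2$ & $m_1$ & $m_2$\\
$M_2$, with $g=4$ or $6$ & $g/2$ & $m_2$ & $m_1$\\
$M^{12}$ of Theorem \ref{hyp} & $6$ & $0$ & $2$\\
\hline
\end{tabular}
\end{center}
Let $B$ be the unit normal bundle of $N$. Its measure is the product of the measure of $N$ and the uniform measure on the fibre $S^a$, which consists of two points if $a=0$. Define $\phi_t:B\to S$ by $\phi_t(x,\xi)=\cos t\,x+\sin t\,\xi$. For $M^{12}$ we have $\phi_t(B)=\{F=\pm\sin6t\}$. Thus in every case the facts above give:
\begin{itemize}
\item[(A)] The eigenvalues of $A_\xi$ are $\cot jr$, $0<j<2p$, with multiplicity $a$ for even $j$ and $b$ for odd $j$.
\item[(B)] The normal exponential map is a diffeomorphism from the open disc bundle of radius $r$ onto $\{\mathrm{dist}(\cdot,N)<r\}$. The rest of $S$ consists of one or two focal submanifolds, at distance $r$ from $N$.
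\item[(C)] For $t\notin r\mathbb Z$, the map $\phi_t$ is an embedding and $\phi_{t+2r}(B)=\phi_t(B)$.
\end{itemize}

Along a curve in $B$ with $x'=X$, we have $\xi'=-A_\xi X+\eta$, where $\eta$ is normal to $N$ and to $\xi$. Hence, in the coordinates $(t,x,\xi)$, the metric of $S$ is
\begin{equation}\label{metric}
dt^2+|(\cos t-\sin t\,A_\xi)X|^2+\sin^2t\,|\eta|^2.
\end{equation}
By (A) and the identity
\begin{equation}\label{product}
\prod_{j=0}^{p-1}2\sin\Big(y+\frac{j\pi}p\Big)=2\sin py,
\end{equation}
used at $y=-t$ and $y=r-t$, the Jacobian of $\phi_t$ is a constant multiple of $|\sin^apt\,\cos^bpt|$. Let $\mu$ be the probability measure on $(0,r)$ proportional to $\sin^apt\,\cos^bpt\,dt$. Then (B) gives
\begin{equation}\label{fubini}
\int_Sv=\int_0^r\Big(\int_Bv\circ\phi_t\Big)d\mu(t).
\end{equation}

The following mean value property is of a known kind (\emph{cf.} \cite{LR} for averages of polynomials over leaves). We give a direct proof.

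\begin{lem}\label{mean}
If $P$ is a polynomial on $\mathbb R^{n+2}$ of degree less than $2p$, then $\int_BP\circ\phi_t=\int_SP$ for every $t\in\mathbb R$.
\end{lem}

\begin{proof}
The left side is a trigonometric polynomial in $t$ of degree less than $2p$. For $t\notin r\mathbb Z$ it is the mean of $P$ over $\phi_t(B)$, because the Jacobian is constant on $B$. By (C) it has period $2r=2\pi/(2p)$, so it is constant. Formula \eqref{fubini} identifies the constant.
\end{proof}

Taking $t=0$ and $P=\ell^2$, we see that no nonzero linear function $\ell$ vanishes on $N$. So the eigenvalue $\dim N$ has multiplicity at least $n+2$, and therefore
\begin{equation}\label{criterion}
\lambda_{n+3}(N)>\dim N\quad\Longrightarrow\quad\lambda_1(N)=\dim N\ \text{ with multiplicity }n+2.
\end{equation}

\section{\textbf{A comparison inequality and hypersurfaces with $(g,m_1,m_2)=(6,2,2)$}}

Fix $s>0$ and put $w(t)=\cos^spt$. A smooth function $f\neq0$ on $N$ extends to a continuous function $u$ on $S$ by
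\begin{equation}\label{extension}
u(\phi_t(x,\xi))=w(t)f(x),\qquad0\leqslant t\leqslant r.
\end{equation}
By (B), $u$ is smooth where $t<r$ and vanishes where $t=r$.

\begin{prop}\label{comparison}
Let $c=\frac12p^2\sin^2r$. Then $u\in H^1(S)$ and
\begin{equation}\label{rayleigh}
R(u)\leqslant R(f)+\frac{a+1}{b+2s-1}\big(p^2s^2+c\,R(f)\big).
\end{equation}
Consequently, for every $k$,
\begin{equation}\label{eigen}
\lambda_k(S)\leqslant\lambda_k(N)+\frac{a+1}{b+2s-1}\big(p^2s^2+c\,\lambda_k(N)\big).
\end{equation}
\end{prop}

\begin{proof}
Let $0<t<r$. Since $w'=-ps\,w\tan pt$, formula \eqref{metric} gives
\begin{equation}\label{gradient}
|\nabla u|^2=w^2\Big(p^2s^2f^2\tan^2pt+|(\cos t-\sin t\,A_\xi)^{-1}\nabla f|^2\Big).
\end{equation}
Average the last term over $\xi$ and $-\xi$. The squared component of $\nabla f$ in the $\kappa$-eigenspace of $A_\xi$ then has the coefficient
$$\sigma(\kappa)=\frac12\sum_\pm\frac1{(\cos t\pm\kappa\sin t)^2}
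=\frac{\cos^2t+\kappa^2\sin^2t}{(\cos^2t-\kappa^2\sin^2t)^2}.$$
By (A) we have $|\kappa|\leqslant\cot r$, and $\sigma$ increases with $|\kappa|$ in this range. Hence $\sigma(\kappa)\leqslant\sigma(\cot r)=1+h(r)\sin^2r$, where
$$h(y)=\tfrac12\big(\csc^2(y-t)+\csc^2(y+t)\big)-\csc^2y.$$

Since $\csc^2$ is convex on $(0,\pi)$, we have $h\geqslant0$ on $[r,\pi-r]$. The second logarithmic derivative of \eqref{product} gives $\sum_{j=0}^{p-1}\csc^2(y+2jr)=p^2\csc^2py$, so
$$h(r)+h(3r)+\cdots+h(\pi-r)=p^2\sec^2pt-p^2=p^2\tan^2pt.$$
The first and last terms are equal. Therefore $h(r)\leqslant\frac12p^2\tan^2pt$, and
$$\sigma(\kappa)\leqslant1+c\tan^2pt.$$

Integrating \eqref{gradient} by means of \eqref{fubini}, we obtain
$$\|\nabla u\|^2\leqslant\|\nabla f\|^2\int_0^rw^2\,d\mu+\big(p^2s^2\|f\|^2+c\,\|\nabla f\|^2\big)\int_0^rw^2\tan^2pt\,d\mu,$$
while $\|u\|^2=\|f\|^2\int_0^rw^2\,d\mu$. As $b\geqslant1$, the function $\sin^{a+1}pt\,\cos^{b+2s-1}pt$ vanishes at $0$ and at $r$. Integrating its derivative yields
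$$\int_0^rw^2\tan^2pt\,d\mu=\frac{a+1}{b+2s-1}\int_0^rw^2\,d\mu.$$
This proves \eqref{rayleigh}, and in particular $\|\nabla u\|<\infty$. By dominated convergence, the Lipschitz functions $\max(w-\varepsilon,0)f$ and their gradients converge in $L^2$ to $u$ and $\nabla u$ as $\varepsilon\to0$. So $u\in H^1(S)$.

Finally, the map $f\mapsto u$ is linear and injective. Applying it to the span of the first $k+1$ eigenfunctions of $N$, we get \eqref{eigen} from the mini-max principle.
\end{proof}

\noindent\textbf{\emph{Proof of Theorem \ref{hyp}.}}
Here $(p,a,b)=(6,0,2)$ and $c<\frac12p^2r^2=\frac{\pi^2}8<\frac43$. Letting $s\to0$ in \eqref{eigen} gives
$$\lambda_k(S)\leqslant(1+c)\,\lambda_k(M^{12})<\frac73\,\lambda_k(M^{12}),\qquad k\geqslant1.$$
Since $\lambda_{15}(S)=28$, it follows that $\lambda_{15}(M^{12})>12$, and \eqref{criterion} applies.
\hfill$\Box$

\section{\textbf{Focal submanifolds with $g=6$}}

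In this section we prove Theorem \ref{six}. We have $n=6m$, $\dim N=5m$, $(p,a,b)=(3,m,m)$ and $c=\frac98$. With $s=1$, Proposition \ref{comparison} reads
\begin{equation}\label{g6}
R(u)\leqslant9+\frac{17}8R(f),\qquad\lambda_k(S)\leqslant9+\frac{17}8\lambda_k(N).
\end{equation}

\subsection{\textbf{The first eigenvalue}}
By \eqref{criterion}, part (i) is a consequence of the following lemma.

\begin{lem}\label{gap}
$\lambda_{n+3}(N)>n$.
\end{lem}

\begin{proof}
Suppose not. The constant and linear functions account for only $n+3$ independent eigenfunctions. So there is an eigenfunction $f$ orthogonal to them, with $\|f\|=1$ and eigenvalue $\lambda\leqslant n=6m$. We expand its extension $u$ in spherical harmonics.

For a linear function $\ell$ we have $\ell\circ\phi_t=\cos t\,\ell(x)+\sin t\,\ell(\xi)$, and the second term is odd in $\xi$. Hence \eqref{fubini} shows that $u$ has no component of degree $0$ or $1$.

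Next let $q$ be a trace-free quadratic form on $\mathbb R^{n+2}$. At $x\in N$, choose orthonormal bases $e_1,\dots,e_{5m}$ of the tangent space and $\xi_0,\dots,\xi_m$ of the normal space in $S$. The equation $\Delta x=5m\,x$ and the vanishing of the trace give, on $N$,
$$\Delta q=10m\,q(x)-2\sum_iq(e_i)=(10m+2)\,q(x)+2\sum_jq(\xi_j).$$
The last sum is $m+1$ times the mean of $q$ over the unit normal sphere. Multiplying by $f$ and integrating, we find
$$\int_Bf(x)q(x)=-\gamma\int_Bf(x)q(\xi),\qquad
0<\gamma:=\frac{2m+2}{10m+2-\lambda}\leqslant\frac{m+1}{2m+1}\leqslant\frac23.$$
The mixed term of $q\circ\phi_t$ is odd in $\xi$, so
$$\int_Bf\cdot(q\circ\phi_t)=(\sin^2t-\gamma\cos^2t)\int_Bf(x)q(\xi).$$
For $0\leqslant t\leqslant r=\frac\pi6$, the factor in parentheses lies in $[-\frac23,\frac14]$. Lemma \ref{mean}, applied to the quartic $q^2$ at $t=\frac\pi2$, shows that $\int_Bq(\xi)^2=\|q\|^2$, the norm being taken on $S$. By \eqref{fubini} and the Cauchy--Schwarz inequality,
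$$\Big|\int_Suq\Big|\leqslant\frac23\,\|q\|\int_0^rw\,d\mu\leqslant\frac23\,\|q\|\,\|u\|.$$

Thus at most $\frac49$ of $\|u\|^2$ lies in degree $2$, and the remainder lies in degrees at least $3$. Together with \eqref{g6}, this gives
$$\frac49\cdot2(n+2)+\frac59\cdot3(n+3)\leqslant R(u)\leqslant9+\frac{17}8\,n.$$
Hence $31n\leqslant160$, which contradicts $n\geqslant6$.
\end{proof}

\subsection{\textbf{The higher eigenvalues for $(g,m_1,m_2)=(6,2,2)$}}
Now let $n=12$ and $k\geqslant1$. Then $\lambda_k(S)$ is $13$, $28$, or at least $45$. In the first case $\lambda_k(N)=10$ by part (i). In the second case $k\geqslant15$, so $\lambda_k(N)>12$ by Lemma \ref{gap}. In both cases $\lambda_k(S)<\frac83\lambda_k(N)$. In the third case $9\leqslant\frac15\lambda_k(S)$, and \eqref{g6} gives
$$\lambda_k(S)\leqslant\frac54\cdot\frac{17}8\,\lambda_k(N)<\frac83\,\lambda_k(N).$$
This proves part (ii) of Theorem \ref{six}.
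\hfill$\Box$

\section{\textbf{Focal submanifolds with $g=4$}}

\noindent\textbf{\emph{Proof of Theorem \ref{four}.}}
Here $n=2(m_1+m_2)$, $(p,a,b)=(2,m_1,m_2)$ and $c=1$. With $s=1$, inequality \eqref{eigen} becomes
$$\lambda_k(S)+4\leqslant\frac{m_1+m_2+2}{m_2+1}\,\big(\lambda_k(M_1)+4\big).$$
For $k=n+3$ the left side equals $4(m_1+m_2+2)$. Therefore
$$\lambda_{n+3}(M_1)\geqslant4m_2.$$
If $2m_2>m_1$, then $4m_2>m_1+2m_2=\dim M_1$, and \eqref{criterion} finishes the proof.
\hfill$\Box$

\end{document}
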